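\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\def\N{{\mathbb N}}\def\Z{{\mathbb Z}}\def\R{{\mathbb R}}\def\C{{\mathbb C}}
\def\P{{\mathbb P}}\def\E{{\mathbb E}}
\def\bP{{\mathbf P}}\def\bE{{\mathbf E}}
\def\cL{{\mathcal L}}\def\cE{{\mathcal E}}\def\bcE{{\overline{\mathcal E}}}
\def\tY{{\widetilde Y}}
\def\tr{{\rm Tr}}\def\e{{\rm e}}\def\i{{\rm i}}\def\eps{\varepsilon}
\newcommand{\bra}{\langle}\newcommand{\ket}{\rangle}

\begin{document}
\title{The relaxation speed of the one-atom maser}
\author{Claude}
\date{Autonomous unpublished manuscript}
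\maketitle

\paragraph{Abstract.} We determine how fast the cavity field of a non-resonant one-atom maser reaches thermal equilibrium. Bruneau showed that every initial state converges, possibly arbitrarily slowly, and asked for an upper bound. We bound the trace distance to equilibrium, for every initial state, in terms of the time a classical birth and death chain needs to reach zero. The bound is optimal whenever the photon distribution has a non-thermal tail. For Fock states, coherent states and Gibbs states at another temperature we obtain the exact asymptotics of the logarithm of the distance, for all non-resonant parameters. After $t$ interactions the distance is $\exp(-(c+o(1))\sqrt t)$, with an explicit $c$, if the dimensionless coupling constant is rational. It is $\exp(-t^{1/3+o(1)})$ for almost every interaction time. We also find the optimal polynomial rates for states of finite energy.

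\section{Introduction}

A confined quantum system in contact with a thermal environment is expected to return to equilibrium, and one would like to know how long this takes. When the effective dynamics has a spectral gap, the gap gives an answer. When it has none, the answer depends on the initial state and has to be found by other means.

Repeated interaction systems are a convenient setting for this question, see the review \cite{BJM}. The environment is a sequence of identical probes, each of which meets the system once, so that the effective dynamics is the iteration of one completely positive map $\cL_\beta$. The standard physical example is the one-atom maser \cite{MWM}, where the system is a mode of a cavity and the probes are two-level atoms. At certain photon numbers an atom performs a whole number of Rabi oscillations and exchanges no energy with the field. These are the trapping states of \cite{FJM}. Photon numbers at which this nearly happens give long-lived states, which were studied numerically for a related model in \cite{MRVT}.

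Bruneau and Pillet \cite{BP} proved that, in the absence of exact trapping, thermal atoms drive the field to a Gibbs state in the ergodic mean, and they exhibited infinitely many metastable states. Bruneau \cite{Br} improved this to convergence in trace norm. He also showed that no rate is valid for all initial states, and left open the problem of an upper bound on the speed. Later work treats more general couplings and atomic states \cite{BGK,Bu,GHK} and the associated quantum trajectories \cite{BBP}. To our knowledge no rate was known for any natural initial state, not even the vacuum. Rates are available for other bosonic semigroups, such as the damped oscillator \cite{BDP,W}, but these have no metastable states.

In this paper we solve Bruneau's problem. Let $T$ be the first time at which the classical photon number chain reaches zero, and let $R_\rho(t)$ be the sum of the probabilities that $T>t$ when the chain starts from the initial state $\rho$ and from equilibrium. We prove the following.
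\begin{itemize}
\item For all non-resonant parameters and all $\rho$, the distance to equilibrium is at most $CR_\rho((1-\eps)t)$. It is at least $cR_\rho((1+\eps)t)$ for large $t$ if $\rho$ has a non-thermal tail (Theorem \ref{thm:A}).
\item For states with exponentially decaying, non-thermal tails, minus the logarithm of the distance is asymptotically equal to an explicit function of $t$ (Theorem \ref{thm:B}). Its growth depends on the arithmetic of the parameters (Corollary \ref{cor:B}).
\item Under a Diophantine condition, the distance is asymptotically equal to $2R_\rho(t)$ for states much colder or much hotter than equilibrium. Without such a condition this is false (Theorem \ref{thm:C}).
\end{itemize}
No assumption is made on the coherences of $\rho$, and the coupling is not supposed to be small.

The description of the dynamics by words of atomic transitions, with their shifts and extinction times, is taken from \cite{BBP}. On the classical side we use Siegmund duality \cite{Si}, which here produces a biased version of Bouchaud's trap model \cite{Bo}. We also use a determinant formula for passage times going back to Karlin, McGregor and Keilson \cite{KM,Ke}, and standard arguments on heavy-tailed sums \cite{FKZ}. For finite birth and death chains the link between mixing and hitting times is well known \cite{DLP}. Lower bounds through the vacuum population appear, for the damped oscillator, in \cite{W}. The main new ingredient is a bound on the quantum coherences which avoids the usual loss of a square root (Proposition \ref{prop:key}).

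Section \ref{sec:model} presents the model and Section \ref{sec:results} the results. The three theorems are proved in Sections \ref{sec:A}, \ref{sec:B} and \ref{sec:C}.

\section{Description of the model}\label{sec:model}

\subsection{The reduced dynamics}

The field has Hilbert space $\ell^2(\N)$, with Fock basis $|n\ket$, $n\in\N=\{0,1,\dots\}$, and number operator $N=a^*a$. We write $\N^*=\N\setminus\{0\}$. An atom has Hilbert space $\C^2$ and annihilation operator $b$. It interacts with the field during a time $\tau>0$ through the Jaynes-Cummings Hamiltonian
$$
H=\omega\, a^*a+\omega_0\, b^*b+\tfrac\lambda2(a^*\otimes b+a\otimes b^*),\qquad \omega,\omega_0>0,\quad\lambda\neq0 .
$$
The atoms arrive in the Gibbs state $\rho_{\rm at}$ at inverse temperature $\beta>0$. After $t$ interactions the state (density matrix) $\rho$ of the field has become $\cL_\beta^t(\rho)$, where
$$
\cL_\beta(\rho)=\tr_{\C^2}\big[\e^{-\i\tau H}(\rho\otimes\rho_{\rm at})\,\e^{\i\tau H}\big].
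$$
We set
$$
\xi=\Big(\frac{\lambda\tau}{2\pi}\Big)^2,\qquad \eta=\Big(\frac{(\omega-\omega_0)\tau}{2\pi}\Big)^2,\qquad q=\e^{-\beta\omega_0},\qquad \chi=\frac{1-q}{1+q}.
$$
By \cite{BP} or \cite[Section 4.2]{Br}, $\cL_\beta(\rho)=\sum_oV_o\rho V_o^*$, where $o\in\{-,+,\downarrow,\uparrow\}$ and, up to a common left factor $(1+q)^{-1/2}\e^{-\i\tau\omega N}$,
$$
V_-=\mathsf C(N),\qquad V_+=\sqrt q\,\mathsf C(N+1)^*,\qquad V_\downarrow=\mathsf S(N+1)\,a,\qquad V_\uparrow=\sqrt q\,\mathsf S(N)\,a^* .
$$
All we need to know about the functions $\mathsf C$ and $\mathsf S$ is that
$$
n|\mathsf S(n)|^2=1-|\mathsf C(n)|^2=s(n):=\frac{\xi n}{\xi n+\eta}\,\sin^2\big(\pi\sqrt{\xi n+\eta}\big),\qquad s(0)=0 .
$$

\subsection{The photon number chain}

Let $D(n)=s(n)/(1+q)$. On diagonal states $\cL_\beta$ acts as the Markov chain $(X_t)$ on $\N$ which jumps from $n$ to $n-1$ with probability $D(n)$, to $n+1$ with probability $qD(n+1)$, and otherwise stays at $n$. This chain is reversible with respect to $\mu_n=(1-q)q^n$, and $\rho_\infty=(1-q)q^N$ is an invariant state. We write $\P_n$ for the law of the chain started at $n$, and $\P_\rho=\sum_n\bra n|\rho|n\ket\P_n$. The \emph{emptying time} and its tail are
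$$
T=\min\{t\ge0: X_t=0\},\qquad h_t(n)=\P_n(T>t).
$$
All starting points can be coupled by drawing at each step one uniform variable in $[0,1]$, and going down if it is below $D(n)$ and up if it is above $1-qD(n+1)$. Since $(1+q)D\le1$, this coupling preserves the order. Hence $h_t(n)$ is nondecreasing in $n$, and
\begin{equation}\label{eq:mono}
\P_n(X_t=j,\ T\le t)\le\P_0(X_t=j).
\end{equation}

Throughout, $c$ and $C$ are positive constants which may change from line to line, and $u\asymp v$ means $cv\le u\le Cv$. A function of an integer is extended to $[0,\infty)$ by taking the integer part of its argument.

\section{Relaxation speed of $\cL_\beta$}\label{sec:results}

\subsection{Rabi resonances}

For integers $k>\sqrt\eta$ put
$$
x_k=\frac{k^2-\eta}{\xi},\qquad \delta_k={\rm dist}(x_k,\Z).
$$
An $x_k$ which is an integer is called a Rabi resonance. \emph{We assume that the system is non-resonant}: $\delta_k>0$ for all $k$, or equivalently $s(n)>0$ for all $n\ge1$. Let $I_k$ be the set of $n\geq1$ with $k-\frac12\le\sqrt{\xi n+\eta}<k+\frac12$. From $\sqrt{\xi n+\eta}-k=\xi(n-x_k)/(\sqrt{\xi n+\eta}+k)$ we get, as $k\to\infty$,
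\begin{equation}\label{eq:s}
s(n)\asymp\frac{(n-x_k)^2}{k^2}\ \text{ uniformly on }I_k,\qquad
s(n)\sim\frac{\pi^2\xi^2(n-x_k)^2}{4k^2}\ \text{ if }n-x_k\text{ is bounded}.
\end{equation}
In particular $\inf_{n\ge1}s(n)=0$. Note also that $s(n+1)-s(n)\to0$.

The quantity we study is the nonincreasing function
$$
d_\rho(t)=\big\|\cL_\beta^t(\rho)-\rho_\infty\big\|_1 .
$$
The two main theorems of \cite{Br} state that $d_\rho(t)\to0$ for every $\rho$, and that for each sequence $\epsilon_t\to0$ some state $\rho$ satisfies $d_\rho(t)\ge c\,\epsilon_t$ for all large $t$.

\subsection{Comparison with the emptying time}

For a state $\rho$ let
$$
F(n)=\sum_{j\ge n}\bra j|\rho|j\ket,\qquad R_\rho(t)=\P_\rho(T>t)+\P_{\rho_\infty}(T>t).
$$
For the vacuum $|0\ket\bra0|$ we write $d_0$ and $R_0$, so that $R_0(t)=\P_{\rho_\infty}(T>t)$. For $\rho_\infty$ one has $F(n)=q^n$.

\begin{definition}
The state $\rho$ has a \emph{non-thermal tail} if $\limsup q^{-n}F(n)<1$ or $\liminf q^{-n}F(n)>1$.
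\end{definition}

\begin{theorem}\label{thm:A}
Let $\eps\in(0,1)$.
\begin{enumerate}
\item There is a constant $C$ such that $d_\rho(t)\le C\,R_\rho((1-\eps)t)$ for all states $\rho$ and all $t\in\N$.
\item If $\rho$ has a non-thermal tail, there is $c>0$ such that $d_\rho(t)\ge c\,R_\rho((1+\eps)t)$ for all large $t$.
\end{enumerate}
\end{theorem}

Since $R_\rho(t)\to0$, the first part contains the mixing theorem of \cite{Br}, which we do not use. The example $\rho=\rho_\infty$ shows that the second part needs a hypothesis on $\rho$.

\subsection{Stretched exponential relaxation}

For $x\in\R\setminus\Z$ let $\Lambda(x)$ be the norm on $\ell^2(\Z)$ of the matrix
$$
\Big(\frac{q^{|i-j|/2}}{|i-x|\,|j-x|}\Big)_{i,j\in\Z}.
$$
The function $\Lambda$ is $1$-periodic and $1\le{\rm dist}(x,\Z)^2\Lambda(x)\le(1+\sqrt q)/(1-\sqrt q)$. For $\alpha>0$ define
$$
\gamma_k=\frac{\pi^2\xi^2\chi}{4k^2\Lambda(x_k)}\asymp\frac{\delta_k^2}{k^2},\qquad
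\Phi_\alpha(t)=\min_{k>\sqrt\eta}\Big(\frac{\alpha k^2}{\xi}+t\gamma_k\Big).
$$
One should think of $\gamma_k$ as the decay rate of the metastable state located near $x_k$, and of $\e^{-\alpha k^2/\xi}$ as its weight.

\begin{theorem}\label{thm:B}
Suppose that $\rho$ has a non-thermal tail and that $-\frac1n\log(F(n)+q^n)\to\alpha>0$. Then
$$
\lim_{t\to\infty}\frac{-\log d_\rho(t)}{\Phi_\alpha(t)}=1 .
$$
\end{theorem}

The theorem applies with $\alpha=\beta\omega_0$ to all states with bounded photon number and to all coherent states. It applies with $\alpha=\min(\alpha',\beta\omega_0)$ to the Gibbs states proportional to $\e^{-\alpha'N}$, $\alpha'\ne\beta\omega_0$.

When we speak of almost every $\tau$, or of a residual set of $\tau$, the parameters $\omega,\omega_0,\lambda,\beta$ are fixed. Only countably many $\tau$ are resonant.

\begin{corollary}\label{cor:B}
Let $\rho$ and $\alpha$ be as in Theorem \ref{thm:B}.
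\begin{enumerate}
\item If $\xi$ is rational, then $-\log d_\rho(t)\sim\pi\sqrt{\alpha\xi\chi\,t/\Lambda_*}$, where $\Lambda_*=\max_k\Lambda(x_k)$.
\item If $\xi$ is irrational, then $-\log d_\rho(t)=o(\sqrt t)$.
\item For almost every $\tau$ and all large $t$, $\ t^{1/3}/\log t\le-\log d_\rho(t)\le t^{1/3}\log t$.
\item Let $\epsilon_t\to0$. For a residual set of $\tau$, $d_\rho(t)\ge\epsilon_t$ for infinitely many $t$.
\end{enumerate}
The sets of $\tau$ in parts 3 and 4 do not depend on $\rho$.
\end{corollary}

For rational $\xi$ the sequence $x_k$ is periodic modulo $1$, so $\Lambda_*$ is a maximum of finitely many numbers. A non-resonant example is $\xi=1$, $\eta=1/2$. Part 4 says that even the vacuum can relax arbitrarily slowly along a sequence of times.

\subsection{Exact asymptotics and polynomial relaxation}

We call the system \emph{Diophantine} if, for some $A$, $\delta_k\ge k^{-A}$ for all large $k$. This holds for rational $\xi$, and for almost every $\tau$.

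\begin{theorem}\label{thm:C}
\begin{enumerate}
\item If the system is Diophantine, then $d_\rho(t)\le(2+o(1))R_\rho(t)$ for every state. If moreover $q^{-n}F(n)$ tends to $0$ or to $\infty$, then
$$
d_\rho(t)\sim2R_\rho(t).
$$
\item If $(\omega-\omega_0)^2/\lambda^2$ is irrational, then $\liminf_t d_0(t)/R_0(t)=0$ for a residual set of $\tau$.
\end{enumerate}
\end{theorem}

Thus the arithmetic hypothesis in part 1 cannot be dropped, and one cannot take $\eps=0$ in the lower bound of Theorem \ref{thm:A}.

\begin{corollary}\label{cor:C}
Let $r>0$ and suppose that $F$ is regularly varying with index $-r$.
\begin{enumerate}
\item If $\xi$ is rational, then $d_\rho(t)\sim2F\big((t/\kappa)^{2/3}\big)$, where $\kappa=\frac{4}{3\chi\sqrt\xi}\big\bra\sin^{-2}(\pi x_k)\big\ket$ and $\bra\cdot\ket$ is the mean over a period in $k$.
\item For almost every $\tau$, $d_\rho(t)=t^{-r/2+o(1)}$.
\end{enumerate}
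In these two cases, all states with $\tr(\rho N^r)\le E$ satisfy $d_\rho(t)\le C(1+E)\,t^{-2r/3}$ and $d_\rho(t)\le C_\eps(1+E)\,t^{-r/2+\eps}$ respectively. The exponents $2r/3$ and $r/2$ cannot be increased.
\end{corollary}

For states of finite energy the optimal exponents are therefore $2/3$ and $1/2$. We do not treat resonant systems, nor the question of the spectral type raised in \cite{Br}.

\section{Proof of Theorem \ref{thm:A}}\label{sec:A}

\subsection{Strategy of the proof}

For diagonal states the upper bound follows from the monotone coupling. A direct estimate of the coherences would only give $\P_\rho(T>t)^{1/2}$, which halves the exponent. In Section \ref{ssec:coh} we remove this loss, at the price of replacing $T$ by $T+U$, where the delay $U$ does not depend on $\rho$. In Section \ref{ssec:dual} we express both $R_\rho$ and the vacuum population by means of a dual walk. The two expressions differ by a second delay $Z$. In Section \ref{ssec:delay} we show that such delays are absorbed by an arbitrarily small dilation of time.

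\subsection{Decay of the coherences}\label{ssec:coh}

For a word $w=w_1\dots w_t$ in the letters $-,+,\downarrow,\uparrow$, let $W_w=V_{w_t}\cdots V_{w_1}$. The \emph{level} $\ell_r$ is the number of $\uparrow$ minus the number of $\downarrow$ among the first $r$ letters, and $\ell_0=0$. Then $W_w|n\ket=c_w(n)|n+\ell_t\ket$, with $c_w(n)=0$ if $n+\min_r\ell_r<0$. The numbers $|c_w(n)|^2$ form a probability on the words of length $t$, under which $(n+\ell_r)_r$ has law $\P_n$.

Given $\theta\in(0,1)$, we define a random time $U$. Run the chain from $0$ and cut time into consecutive blocks. A block has length two if the chain is at $0$ when it begins, and length one otherwise. Mark each block that goes from $0$ to $0$ with probability $1-\theta$, independently. Then $U$ is the end of the first marked block. Below, $U$ is taken independent of $T$.

\begin{lemma}\label{lem:row}
There is $\theta\in(0,1)$ such that, for all $t$ and all $v=\sum_{m\ge1}v_m|m\ket$,
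$$
\big\|\cL_\beta^t(|0\ket\bra v|)\big\|_1^2\le\P(U>t)\sum_{m\ge1}|v_m|^2\,\P_m\big(\min_{r\le t}X_r\ge m\big).
$$
\end{lemma}

\begin{proof}
The two-letter words with nonnegative levels and final level $0$ are $--$, $-+$, $+-$, $++$ and $\uparrow\downarrow$. The corresponding moduli $|c_w(m)|$ form the vector $e(s(m),s(m+1))$, where
$$
e(x,y)=\tfrac1{1+q}\Big(1-x,\ \sqrt{q(1-x)(1-y)},\ \sqrt{q(1-x)(1-y)},\ q(1-y),\ \sqrt q\,y\Big).
$$
This vector is continuous and nonzero on $[0,1]^2$. If $e(x,y)=c\,e(0,s(1))$, the last two coordinates give $c=1$ and $y=s(1)$, and then the first gives $x=0$. The point $(0,s(1))$ is not in the closure of $\{(s(m),s(m+1)):m\ge1\}$, because $s(m)>0$ for $m\geq1$ and $s(m+1)-s(m)\to0$. By compactness there is $\theta\in(0,1)$ such that, for all $m\ge1$, the cosine of the angle between $e(0,s(1))$ and $e(s(m),s(m+1))$ is at most $\sqrt\theta$.

We have $\cL_\beta^t(|0\ket\bra m|)=\sum_nk_m(n)|n\ket\bra n+m|$, where $k_m(n)=\sum_w c_w(0)\overline{c_w(m)}$ and the sum runs over the words with nonnegative levels and $\ell_t=n$. Cut each word into blocks by the rule above, shortening the last block if necessary. Call \emph{skeleton} the sequence of levels at the ends of the blocks. For a given skeleton the sum factorizes over the blocks. Apply the Cauchy-Schwarz inequality in each factor, which gains $\sqrt\theta$ for each two-letter block from $0$ to $0$. Then apply it to the sum over skeletons. If $J$ is the number of such blocks, we get
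$$
|k_m(n)|^2\le\E_0\big[\theta^J;X_t=n\big]\ \P_m\big(\min_{r\le t}X_r\ge m,\ X_t=n+m\big).
$$
Finally, the trace norm of a matrix is at most the sum of the $\ell^2$ norms of its rows, so
$$
\big\|\cL_\beta^t(|0\ket\bra v|)\big\|_1\le\sum_n\Big(\sum_m|v_m|^2|k_m(n)|^2\Big)^{1/2}.
$$
The Cauchy-Schwarz inequality in $n$ and the identity $\E_0[\theta^J]=\P(U>t)$ finish the proof.
\end{proof}

\begin{prop}\label{prop:key}
For every state $\rho$ and every $t$,
$$
d_\rho(t)\le2R_\rho(t)+2\sqrt{R_\rho(t)\,\P_\rho(T\le t<T+U)}.
$$
\end{prop}

\begin{proof}
By \eqref{eq:mono} we have $d_0(t)\le2R_0(t)$. It is therefore enough to prove
\begin{equation}\label{eq:key}
\big\|\cL_\beta^t(\rho)-\cL_\beta^t(|0\ket\bra0|)\big\|_1\le2\P_\rho(T>t)+2\sqrt{\P_\rho(T>t)\,\P_\rho(T\le t<T+U)}.
\end{equation}
The left side is convex in $\rho$ and the right side is concave, so we may assume $\rho=|\varphi\ket\bra\varphi|$.

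For a word $w$ let $m=-\min_r\ell_r$. Write $W_w\varphi=\varphi_w^0+\varphi_w^+$, where $\varphi^0_w=\bra m|\varphi\ket W_w|m\ket$. The first term comes from the only starting point whose path reaches $0$, and the second from those whose paths stay positive. Summing over the words of length $t$,
$$
\cL_\beta^t(\rho)=\sum_w|\varphi^0_w\ket\bra\varphi^0_w|+\sum_w|\varphi^+_w\ket\bra\varphi^+_w|+\Xi+\Xi^*,\qquad\Xi=\sum_w|\varphi^0_w\ket\bra\varphi^+_w| .
$$
The first sum is diagonal with entries $\P_\rho(X_t=j,\,T\le t)$. By \eqref{eq:mono} its distance to $\cL_\beta^t(|0\ket\bra0|)$ equals $\P_\rho(T>t)$. The second sum is positive with trace $\P_\rho(T>t)$.

To estimate $\Xi$, cut $w=w'w''$ at the first time the level attains its minimum. Then $\varphi^0_{w'}=z_{w'}|0\ket$ for some $z_{w'}\in\C$, the vector $\varphi^+_{w'}$ is orthogonal to $|0\ket$, and $w''$ is an arbitrary word of length $t-|w'|$ with nonnegative levels. All other words annihilate $|0\ket$, whence
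$$
\Xi=\sum_{w'}z_{w'}\,\cL_\beta^{t-|w'|}\big(|0\ket\bra\varphi^+_{w'}|\big).
$$
By Lemma \ref{lem:row} and the Cauchy-Schwarz inequality,
$$
\|\Xi\|_1^2\le\Big(\sum_{w'}|z_{w'}|^2\,\P(U>t-|w'|)\Big)\Big(\sum_{w',w''}\|W_{w''}\varphi^+_{w'}\|^2\Big).
$$
The first factor is $\P_\rho(T\le t<T+U)$, since $\sum_{|w'|=r}|z_{w'}|^2=\P_\rho(T=r)$. The second is $\sum_w\|\varphi_w^+\|^2=\P_\rho(T>t)$. This proves \eqref{eq:key}.
\end{proof}

\subsection{The dual walk}\label{ssec:dual}

Let $Y$ be the chain on $\N$ which jumps from $n$ to $n+1$ with probability $D(n)$, to $n-1$ with probability $qD(n)$, and otherwise stays at $n$. It is a simple random walk with upward drift, which waits at $n$ for a geometric time of mean $1/s(n)$. It is absorbed at $0$ at a time $\zeta\le\infty$. Let $Q$ be its transition matrix restricted to $\N^*$. Let $\tY$ be the chain on $\N^*$ which stays at $1$ whenever $Y$ would jump to $0$. We write $\bP_n,\bE_n$ for these walks started at $n$, and omit the index when $n=1$. The function $q^\bullet:n\mapsto q^n$ is harmonic for $Y$, and $\bP_n(\zeta<\infty)=q^n$.

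For $n\ge1$ we have the duality relations
\begin{align}
\P_\rho(X_t\ge n)-q^n&=Q^t(F-q^\bullet)(n),\label{eq:dual1}\\
\P_\rho(X_t\ge n,\ T>t)&=\bE_nF(\tY_t).\label{eq:dual2}
\end{align}
Indeed $F_t(n)=\P_\rho(X_t\ge n)$ satisfies $F_t(0)=1$ and
$$
F_{t+1}(n)=F_t(n)+qD(n)\big(F_t(n-1)-F_t(n)\big)+D(n)\big(F_t(n+1)-F_t(n)\big).
$$
The left side of \eqref{eq:dual2} satisfies the same recursion, except that the middle term is absent for $n=1$. With $f=F+q^\bullet$ we get in particular
\begin{equation}\label{eq:hR}
h_t(n)=\bP(\tY_t\le n),\qquad R_\rho(t)=\bE f(\tY_t).
\end{equation}

Set
$$
\cE(t)=Q^tf(1),\qquad\bcE(t)=\sup_{n\geq1}Q^tf(n),\qquad G(t)=Q^tq^\bullet(1)=\bP(t<\zeta<\infty).
$$
The functions $\bcE$ and $G$ are nonincreasing. By \eqref{eq:dual2}, $\bE_nf(\tY_t)$ is nonincreasing in $n$, so that
$$
G\le\cE\le\bcE\le R_\rho .
$$

By a \emph{geometric sum} we mean $Z_1+\dots+Z_J$, where the $Z_i$ are i.i.d.\ and $J$ is an independent geometric variable on $\N$. The walk $\tY$ is obtained by restarting $Y$ from $1$ at each absorption. Hence
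\begin{equation}\label{eq:renewal}
R_\rho(t)=\frac1{1-q}\,\E\big[\cE(t-Z);Z\le t\big],
\end{equation}
where $Z$ is the geometric sum with $\P(J=j)=(1-q)q^j$ whose terms are copies of $\zeta$ conditioned to be finite.

\begin{lemma}\label{lem:G}
There is a log-convex nonincreasing function $g:[0,\infty)\to(0,1]$ such that $g(0)=1$, $g(t)\to0$, $\log g(t)=o(t)$ and $G(t)\sim qg(t)$. Moreover $Q^t(1,n)=o(G(t))$ for each fixed $n$.
\end{lemma}

\begin{proof}
Relation \eqref{eq:dual1} for the vacuum gives $G(t)=\P_0(X_t=0)-\mu_0$. By reversibility and the spectral theorem, $G(t)=q\int x^t\,\mathsf m(dx)$ for $t\in\N$, where $\mathsf m$ is a probability on $[-1,1]$. The function $g(t)=\int|x|^t\,\mathsf m(dx)$ is log-convex and nonincreasing, and $G=qg$ at even integers. Hence $g(t)\to0$.

Letting $Y$ climb to $n$ and wait there gives $G(t)\ge c_n(1-s(n))^t$. As $\inf s=0$, we get $\log g(t)=o(t)$. By log-convexity the ratio $g(t+1)/g(t)$ is nondecreasing, so it tends to $1$. Since $G$ is monotone, $G\sim qg$. Finally
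$$
Q^t(1,n)\prod_{j\le n}qD(j)\le\bP(\zeta=t+n)=G(t+n-1)-G(t+n)=o(G(t)).\qedhere
$$
\end{proof}

Log-convexity also gives $g(u+v)\ge g(u)g(v)$. We need a similar inequality for $\bcE$.

\begin{lemma}\label{lem:E}
With constants independent of $\rho$, for $t\in\N$ and $u,v\ge0$,
$$
\bcE(t+1)\le C\big(\cE(t)+\cE(t+1)\big),\qquad\bcE(u+v)\ge c\,g(u)\,\bcE(v).
$$
\end{lemma}

\begin{proof}
Let $B=\{1,\dots,n\}$, $j\geq1$ and $t\ge1$. Take independent copies $Y$ and $Y'$ started at $j$ and at $1$, and move them alternately, $Y$ first. On the event $\{Y_t\in B,\ Y'_t>n\}$ their order is reversed, so they occupy the same site at some stage. At the first such stage $Y'$ has made as many steps as $Y$, or one step fewer. By the strong Markov property we may exchange their futures, which gives
$$
Q^t(j,B)\,\bP(Y'_t>n)\le Q^t(1,B)+Q^{t-1}(1,B).
$$
Adding $Q^t(j,B)\,\bP(Y'_t\in B)\le Q^t(1,B)$ and using $\bP(Y'_t\ge1)\ge1-q$, we find
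$$
(1-q)\,Q^t(j,B)\le2Q^t(1,B)+Q^{t-1}(1,B).
$$
Since $f$ is a positive combination of indicators of such sets $B$, the first inequality follows.

For the second it suffices to treat integers $u,v$, because $g(u+1)\ge g(1)g(u)$. The case $v=0$ follows from $\bcE\ge G$ and $\bcE(0)\le2$. For $v\ge1$ put $\phi_r=Q^rf+Q^{r+1}f$. By the first inequality there is $c\le1/2$ such that $\phi_r(1)\ge c\,\bcE(v)$ for all $r<v$. We claim that
$$
\phi_r(n)\ge c\,\bcE(v)\,q^n\qquad(n\ge1,\ r<v).
$$
This holds for $n=1$, and for $r=0$ because $f\ge q^\bullet$. For $n\ge2$ it passes from $r$ to $r+1$ because $q^\bullet$ is harmonic. Applying $Q^{u+1}$ to $\phi_{v-1}$ gives $2\bcE(u+v)\ge\phi_{u+v}(1)\ge c\,\bcE(v)\,G(u+1)$, and Lemma \ref{lem:G} finishes the proof.
\end{proof}

\subsection{Absorbing the delays}\label{ssec:delay}

Call a random variable $Z'\ge0$ \emph{short} if $\P(Z'>t)\le C_\eps\, g((1-\eps)t)$ for all $\eps\in(0,1)$ and $t\ge0$. Adding a constant to a short variable leaves it short.

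\begin{lemma}\label{lem:short}
\begin{enumerate}
\item A geometric sum of short variables is short.
\item Let $\phi:\R\to(0,\infty)$ be nonincreasing and constant on $(-\infty,0]$, with $\phi(u+v)\ge c\,g(u)\phi(v)$ for $u,v\ge0$. If $Z'$ is short, then $\E\,\phi(t-Z')\le C_\eps\,\phi((1-\eps)t)$ for all $t\in\R$. The constant depends on $\phi$ only through $c$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $p\in(0,1)$ and $\psi=-\log g$. By concavity $\psi(u)/u$ is nonincreasing, and it tends to $0$. The probability that some term $Z_i$, $i\le J$, exceeds $pt$ is at most $Cg(p^2t)$. Put $z=\psi(p^2t)/t$. Then $zu\le p\,\psi(pu)$ for $u\le pt$. Moreover $\E\,\e^{p\psi(pZ_1)}<\infty$, because $\P(\psi(pZ_1)>x)\le C\e^{-x}$. By dominated convergence, $\E\,\e^{z\min(Z_1,pt)}\to1$ as $t\to\infty$. Hence $\E\exp\big(z\sum_{i\le J}\min(Z_i,pt)\big)$ is bounded for large $t$. The truncated sum thus exceeds $t$ with probability at most $C\e^{-zt}=Cg(p^2t)$.

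2. We may assume that $t>0$ and that $1/\eps$ is an integer. The inequality $g(u)\phi(v)\le C\phi(u+v)$ holds for negative $v$ as well. Therefore
$$
\E\,\phi(t-Z')\le\sum_{j=0}^{1/\eps}\P(Z'\ge j\eps t)\,\phi\big(t-(j+1)\eps t\big)\le C_\eps\sum_{j=0}^{1/\eps}\phi\big(t-\eps t-j\eps^2t\big)\le C'_\eps\,\phi\big((1-2\eps)t\big).\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}

Extend $g$ and $\bcE$ to $(-\infty,0)$ by their values at $0$. Lemma \ref{lem:short} applies to both. Conditioned to be finite, $\zeta$ has tail $G/q$, so the variable $Z$ in \eqref{eq:renewal} is short. Hence
\begin{equation}\label{eq:RE}
R_\rho(t)\le C_\eps\,\bcE((1-\eps)t).
\end{equation}
For the vacuum $\cE=G$, and the same argument gives $R_0(t)\le C_\eps\,g((1-\eps)t)$.

Now split the run defining $U$ into cycles, each made of a block of length two followed by the return to $0$. Then $U-2$ is a geometric sum of lengths of unmarked cycles. Such a length $\zeta'$ satisfies
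\begin{equation}\label{eq:cycle}
\P(\zeta'>t+2)\le Ch_t(2)\le C'R_0(t).
\end{equation}
So $U$ is short.

By Proposition \ref{prop:key}, $d_\rho(t)\le3R_\rho(t)+\P_\rho(T+U>t)$. Using $\bcE(0)\ge q$, then \eqref{eq:RE} and Lemma \ref{lem:short}, we get
$$
\P_\rho(T+U>t)\le C\,\E\,\bcE\big((1-\eps)t-U\big)\le C'\,\bcE\big((1-\eps)^2t\big)\le C'R_\rho\big((1-\eps)^2t\big).
$$
All constants are independent of $\rho$ and $\eps$ is arbitrary, so part 1 follows.

If $\rho$ has a non-thermal tail, then $F-q^\bullet$ has constant sign and $|F-q^\bullet|\ge cf$ outside a finite set. By \eqref{eq:dual1} and Lemma \ref{lem:G}, for large $t$,
$$
d_\rho(t)\ge|Q^t(F-q^\bullet)(1)|\ge c\,\cE(t)-o(G(t))\ge\tfrac c2\,\cE(t).
$$
As $d_\rho$ is nonincreasing, Lemma \ref{lem:E} gives $d_\rho(t)\ge c'\,\bcE(t+1)$ for large $t$. Part 2 now follows from \eqref{eq:RE}, applied at time $(1+\eps)t$ with a smaller $\eps$. \qed

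\section{Proof of Theorem \ref{thm:B}}\label{sec:B}

\subsection{Occupation times of the dual walk}

For a finite set $I\subset\N^*$ consider the matrix
$$
M_I=\Big(\frac{q^{|i-j|/2}}{\chi\sqrt{s(i)s(j)}}\Big)_{i,j\in I}.
$$
It is positive, because $\Gamma=(q^{|i-j|/2})_{i,j\in\Z}$ is a bounded positive operator. We write $M_m$ when $I=\{1,\dots,m\}$, and $\Theta_m=\tr M_m$.

For this subsection set $D(n)=1/(1+q)$ for $n\le0$. Let $Y^\uparrow$ be the walk on $\Z$ which goes up with probability $D(n)$ and down with probability $qD(n)$. Let $Y^\downarrow$ be the walk with these two probabilities exchanged. Deleting from $Y^\uparrow$ the times spent outside $\N^*$ gives $\tY$. We denote by $A_m$ the total number of times $r\ge0$ at which a walk is in $\{1,\dots,m\}$.

\begin{lemma}\label{lem:det}
Let $0<z\|M_m\|<1$. For either walk, started anywhere in $\{1,\dots,m\}$,
$$
\E(1-z)^{-A_m}\le\frac1{\det(1-zM_m)}\le\exp\frac{z\Theta_m}{1-z\|M_m\|}.
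$$
The first inequality is an equality for $Y^\uparrow$ started at $1$.
\end{lemma}

\begin{proof}
Started at $i$, the walk $Y^\uparrow$ spends at $j$ a mean time $\mathcal G_{ij}=q^{(i-j)_+}/(\chi s(j))$. The matrix $\mathcal G=(\mathcal G_{ij})_{1\le i,j\le m}$ is conjugate to $M_m$ by ${\rm diag}(q^{i/2}s(i)^{1/2})$. The number of $k$-tuples $r_1\le\dots\le r_k$ of times spent in $\{1,\dots,m\}$ is $\binom{A_m+k-1}{k}$, and its mean is $(\mathcal G^k\mathbf 1)(i)$. Hence
$$
\E_i(1-z)^{-A_m}=\big((1-z\mathcal G)^{-1}\mathbf 1\big)(i).
$$
For $i=1$ we use Cramer's rule. In the numerator the first column is $\mathbf 1$. Adding $z/(\chi s(j))$ times this column to column $j$, for each $j\ge2$, gives a lower triangular matrix with unit diagonal. So the numerator equals $1$, which is the claimed equality.

From $1$ the walk visits every $i\le m$ almost surely, so other starting points give smaller values. The case of $Y^\downarrow$ follows by reversing the order of the sites. The last inequality comes from $-\log(1-x)\le x/(1-x)$.
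\end{proof}

For $\tY$ started at $1$, expanding the equality at $z=0$ gives $\bE A_m=\Theta_m$ and ${\rm Var}\,A_m\le\tr M_m^2\le\|M_m\|\Theta_m$. Markov's inequality gives
\begin{equation}\label{eq:chernoff}
\bP(A_m>t)\le\exp\Big(-zt+\frac{z\Theta_m}{1-z\|M_m\|}\Big),\qquad\text{in particular}\quad\bP(A_m>t)\le\e^{1-t/(2\Theta_m)}.
\end{equation}
The probability that $\tY$ ever goes $j$ sites below its starting point is at most $q^j$. By \eqref{eq:hR}, for $m\le n\le m'$,
\begin{equation}\label{eq:hA}
\bP(A_m>t)-q^{n+1-m}\le h_t(n)\le\bP(A_{m'}>t)+q^{m'+1-n}.
\end{equation}

The norm of $M_I$ also gives a lower bound.

\begin{lemma}\label{lem:lower}
For $I=\{n_-,\dots,n_+\}\subset\N^*$ and even $t$, $\ \sum_{n\ge n_-}\mu_nh_t(n)\ge q^{n_+}\big(1-\|M_I\|^{-1}\big)^t$.
\end{lemma}

\begin{proof}
Let $P$ be the transition matrix of $X$ restricted to $\N^*$. It is self-adjoint on $\ell^2(\N^*,\mu)$, and $h_t=P^t\mathbf 1$. Let $\phi\ge0$ be a unit eigenvector of $M_I$ for the eigenvalue $\|M_I\|$, extended by $0$. Put $u(n)=\sum_{j\le n}\phi_j/\sqrt{\mu_jD(j)}$. Since $\sum_{n\ge j}\mu_n=q^j$,
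$$
\bra u,(1-P)u\ket=\sum_{n\ge1}\mu_nD(n)\big(u(n)-u(n-1)\big)^2=1,\qquad\|u\|^2=\bra\phi,M_I\phi\ket=\|M_I\| .
$$
Jensen's inequality gives $\bra u,P^tu\ket\ge\|u\|^2(1-\|M_I\|^{-1})^t$. The function $u$ vanishes below $n_-$ and equals its maximum $\bar u$ from $n_+$ on. Hence $\bra u,P^tu\ket\le\bar u^2\sum_{n\ge n_-}\mu_nh_t(n)$ and $\|u\|^2\ge\bar u^2q^{n_+}$.
\end{proof}

\subsection{The decay rates $\gamma_k$}

Let $n_K=\max I_K=K^2/\xi+O(K)$ and $\bar\gamma_K=\min_{k\le K}\gamma_k\le CK^{-2}$. By \eqref{eq:s},
\begin{equation}\label{eq:block}
\sum_{n\in I_k}\frac1{s(n)}\asymp\frac{k^2}{\delta_k^2}\asymp\frac1{\gamma_k}\quad\text{for large }k,\qquad\text{so that}\qquad\Theta_{n_K}\le\frac{CK}{\bar\gamma_K}.
\end{equation}

\begin{lemma}\label{lem:norm}
Let $\eps>0$. There is $L$ such that the windows $J_k=\{n:|n-x_k|\le L\}$ satisfy $\big|\gamma_k\|M_{J_k}\|-1\big|\le\eps$ for large $k$. Moreover $\|M_{n_K}\|\le(1+\eps)/\bar\gamma_K$ for large $K$.
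\end{lemma}

\begin{proof}
The quantity $\|M_I\|^{1/2}=\chi^{-1/2}\|\Gamma^{1/2}s^{-1/2}\mathbf 1_I\|$ is subadditive in $I$ and at most $C\max_Is^{-1/2}$. For the same reason, restricting the matrix which defines $\Lambda(x)$ to $|i-x|,|j-x|\le L$ changes $\Lambda(x)^{1/2}$ by at most $C/L$. Note that $\Lambda(x)\ge4$. By \eqref{eq:s}, the entries of $M_{J_k}$ are those of this restricted matrix for $x=x_k$, multiplied by $(1+o(1))\,4k^2/(\pi^2\xi^2\chi)$. All entries are positive, so the first claim holds for every large enough $L$.

Let $J$ be the union of the $J_k$ with $k_0\le k\le K$. These windows are at mutual distance at least $ck_0$. By Schur's test, the part of $M_J$ outside the diagonal blocks $M_{J_k}$ has norm at most $Cq^{c'k_0}\max_J1/s\le C'q^{c'k_0}/\bar\gamma_K$. On $\{1,\dots,n_K\}\setminus J$, \eqref{eq:s} gives $1/s\le CK^2/L^2+C(k_0)$, which is at most $(C'/L^2+o(1))/\bar\gamma_K$ as $K\to\infty$. The second claim follows by subadditivity, on choosing $L$, then $k_0$, then $K$ large.
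\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}

The function $\Phi_\alpha(t)$ is increasing in $\alpha$ and in $t$, and $\Phi_{p\alpha}(pt)=p\,\Phi_\alpha(t)$. It tends to infinity and is $O(\sqrt t)$. For each $\eps>0$, the function $f$ lies between constant multiples of $\e^{-\alpha'n}$ and $\e^{-(1-\eps)\alpha n}$, where $\alpha'=\min((1+\eps)\alpha,\beta\omega_0)$. By Theorem \ref{thm:A} and \eqref{eq:hR}, it is therefore enough to show that
\begin{equation}\label{eq:laplace}
-\log\bE\,\e^{-\alpha\tY_t}\sim\Phi_\alpha(t)\qquad\text{for }0<\alpha\le\beta\omega_0 .
\end{equation}

\emph{Lower bound on the expectation.} By monotonicity in $t$ we may take $t$ even. Let $k$ attain the minimum in $\Phi_\alpha(t)$. Then $k\to\infty$ with $t$, because $\Phi_\alpha(t)=o(t)$. Write $J_k=\{n_-,\dots,n_+\}$. As $\e^{-\alpha n}/\mu_n$ is nondecreasing, \eqref{eq:hR} and Lemmas \ref{lem:lower} and \ref{lem:norm} give
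$$
\bE\,\e^{-\alpha\tY_t}=(1-\e^{-\alpha})\sum_n\e^{-\alpha n}h_t(n)\ge c\,\e^{-\alpha n_-}q^{n_+-n_-}\Big(1-\frac{\gamma_k}{1-\eps}\Big)^t\ge c_\eps\,\e^{-(1+2\eps)\Phi_\alpha(t)}
$$
for small $\eps$ and large $t$.

\emph{Upper bound on the expectation.} Let $\Omega_m$ be the event $\max_{r\le t}\tY_r=m$, and let $\sigma_m$ be the hitting time of $m$. On $\Omega_m$ we have $\e^{-\alpha\tY_t}\le\e^{-\alpha m}q^{\tY_t-m}$. Multiplying the transition probability of $\tY$ from $i$ to $j$ by $q^{j-i}$ gives the sub-Markov kernel of $Y^\downarrow$ observed only in $\N^*$. (For $i=j=1$, use that $Y^\downarrow$ returns from $0$ to $1$ with probability $q$.) By the strong Markov property at $\sigma_m$,
$$
\bE\big[\e^{-\alpha\tY_t};\Omega_m\big]\le\e^{-\alpha m}\,\P(\sigma_m+A'_m>t),
$$
where $A'_m$ is the occupation time of an independent $Y^\downarrow$ started at $m$.

Fix a large $K_0$, and let $K\ge K_0$ be minimal with $m\le n_K$. Then $\sigma_m\le A_{n_K}$ and $A'_m\le A'_{n_K}$. Take $z=\frac{1-\eps}{1+\eps}\bar\gamma_K$. We have $z\|M_{n_K}\|\le1-\eps$ by Lemma \ref{lem:norm}, and $z\Theta_{n_K}\le CK$ by \eqref{eq:block}. Lemma \ref{lem:det} bounds the last probability by $\exp(-zt+C_\eps K)$. Each $K$ corresponds to $O(K)$ values of $m$, all of which satisfy $m\ge K^2/\xi-CK$. Since $\alpha K^2/\xi+t\bar\gamma_K\ge\Phi_\alpha(t)$, we obtain
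$$
\bE\,\e^{-\alpha\tY_t}\le\sum_{K\ge K_0}\exp\Big(-\frac{\alpha K^2}\xi-(1-2\eps)t\bar\gamma_K+C_\eps K\Big)\le C'_\eps\,\e^{-(1-2\eps)\Phi_\alpha(t)} .
$$
This proves \eqref{eq:laplace}. \qed

\subsection{Proof of Corollary \ref{cor:B}}

1. The inequality between the arithmetic and geometric means gives $\Phi_\alpha(t)\ge\pi\sqrt{\alpha\xi\chi t/\Lambda_*}$. Since $\Lambda(x_k)=\Lambda_*$ along an arithmetic progression of $k$, this bound is asymptotically attained.

For the other parts we use $\Phi_\alpha(t)\asymp\min_k(k^2+t\delta_k^2/k^2)$.

2. Let $\eps>0$. By Weyl's equidistribution theorem, for all large $K$ some $k\in[K,2K]$ has $\delta_k\le\eps$. Taking $K^4=\eps^2t$ gives $\Phi_\alpha(t)\le C\eps\sqrt t$.

3. Write $x_k=yk^2-y_0$. Here $y=1/\xi$ is a smooth bijective function of $\tau$, while $y_0=(\omega-\omega_0)^2/\lambda^2$ is fixed. By periodicity we may take $y$ uniform on $[0,1]$. We claim that, almost surely, for all large $k$ and all large $K=2^i$,
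\begin{equation}\label{eq:metric}
\delta_k\ge\frac1{k(\log k)^{5/4}},\qquad\min_{K\le k<2K}\delta_k\le\frac{(\log K)^{5/4}}K .
\end{equation}
The first bound follows from the Borel-Cantelli lemma.

For the second we use the usual variance argument, see \cite{Ha}. Let $\eps=(\log K)^{5/4}/K$, and let $\phi$ be the indicator of $\{x:{\rm dist}(x-y_0,\Z)\le\eps\}$. Its Fourier coefficients satisfy $|\hat\phi(h)|\le\min(2\eps,1/|h|)$, whence $\sum_{h\ne0}|\hat\phi(hn)|^2\le8\eps/n$. Write $k=jk'$ and $l=jl'$ with $j=\gcd(k,l)$. The covariance of $\phi(yk^2)$ and $\phi(yl^2)$ is
$$
\sum_{h\ne0}\hat\phi(hl'^2)\,\overline{\hat\phi(hk'^2)}\le\frac{8\eps}{k'l'}=\frac{8\eps j^2}{kl}.
$$
At most $(2K/j)^2$ pairs in $[K,2K)^2$ have greatest common divisor $j$. So $\sum_{K\le k<2K}\phi(yk^2)$ has mean $2\eps K$ and variance at most $C\eps K$. It vanishes with probability at most $C(\log K)^{-5/4}$, which is summable over $K=2^i$. This proves \eqref{eq:metric}.

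Minimizing over $k$ now gives $c\,t^{1/3}(\log t)^{-5/6}\le\Phi_\alpha(t)\le C\,t^{1/3}(\log t)^{5/6}$.

4. Choose $t_k\to\infty$ with $\epsilon_{t_k}\le\e^{-k^3}$. For each $n$, the set of $y$ such that $\delta_k<t_k^{-1/2}$ for some $k\ge n$ is open and dense. For non-resonant $y$ in the intersection of these sets, $\Phi_\alpha(t_k)\le Ck^2$ for infinitely many $k$. For these $k$, when large, $d_\rho(t_k)\ge\e^{-2Ck^2}\ge\epsilon_{t_k}$. \qed

\section{Proof of Theorem \ref{thm:C}}\label{sec:C}

\subsection{Subexponential tails}

In this subsection the system is Diophantine. By \eqref{eq:s} there is $B\ge1$ such that $1/s(m)\le Cm^B$ and $\Theta_m\le Cm^B$. Put $\nu=1/(4B)$ and $L(t)=\lfloor t^{\nu/(2B)}\rfloor$. For large $m$, the interval $[m,2m]$ contains a site $n$ with $s(n)+s(n+1)\le C/m$. We call such a site \emph{slow}.

\begin{lemma}\label{lem:sub}
Let $H(t)=\P_\rho(T>t)$. Uniformly in $\rho$, for large $t$ and all $u,v\in\N$,
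\begin{enumerate}
\item $H(t+1)\ge(1-Ct^{-\nu})H(t)$;
\item $\P_\rho(T>t,\ X_t\le L(t))\le Ct^{-\nu/2}H(t)$;
\item $H(v)\,h_u(1)\le Cq^{L(\min(u,v))/2}H(u+v)$.
\end{enumerate}
By linearity, the first and third bounds also hold with $R_\rho$ in place of $H$.
\end{lemma}

\begin{proof}
1. Let $X$ climb from $1$ to a slow site of order $\sqrt t$ and stay there. This shows that $h_t(n)\ge h_t(1)\ge\exp(-C\sqrt t\log t)$ for $n\ge1$. Now take a slow site $m\asymp t^\nu$. By \eqref{eq:chernoff}, $\bP(\sigma_m>t)\le\exp(1-ct^{3/4})$. Letting $\tY$ wait one extra step at time $\sigma_m$, we get from \eqref{eq:hR}
$$
h_{t+1}(n)\ge(1-s(m))\big(h_t(n)-\bP(\sigma_m>t)\big)\ge(1-Ct^{-\nu})\,h_t(n).
$$

2. Let $L=L(t)$ and $r=\lceil4\Theta_{2L}\rceil\le Ct^{\nu/2}$. By \eqref{eq:hA} and Markov's inequality, $h_r(L)\le1/2$. The probability in question is thus at most $2(H(t)-H(t+r))$, and part 1 applies.

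3. The trivial bound $H(u+v)\ge H(v)h_u(1)$ allows us to assume that $u$ and $v$ are large. Let $L=L(\min(u,v))$ and $j_n=D(n)\,\bP(\tY_u=n)$. The flux of $\tY$ across the edge $\{n,n+1\}$ is
$$
j_n-qj_{n+1}=h_u(n)-h_{u+1}(n)\le Cu^{-\nu}h_u(n)\le Cu^{-\nu}\Theta_n\max_{i\le n}j_i .
$$
For $n\le L$ we have $Cu^{-\nu}\Theta_n\le1-\sqrt q$, so $j_{n+1}\ge q^{-1/2}j_n$ by induction. Hence $h_u(L)\ge j_L\ge c\,q^{-L/2}h_u(1)$. By part 2 and the Markov property, $H(u+v)\ge\frac12H(v)h_u(L)$.
\end{proof}

\begin{lemma}\label{lem:conv}
For each fixed $n$, $h_t(n)\le C_nh_t(1)=o(R_0(t))$. Moreover $\P(U>t)\le Ch_t(1)$. If $0\le e_u\le Ch_u(1)$ for all $u$, then for every $\rho$
\begin{equation}\label{eq:conv}
\sum_{u\le t}e_uR_\rho(t-u)=\Big(\sum_{u\geq0}e_u+o(1)\Big)R_\rho(t).
\end{equation}
\end{lemma}

\begin{proof}
Letting $X$ climb from $1$ to $n$ gives $h_t(1)\ge h_{t+n-1}(1)\ge c_nh_t(n)$. The function $q^\bullet$ is harmonic for $\tY$ except at $1$, so \eqref{eq:hR} gives
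$$
R_0(t)-R_0(t+1)=q(1-q)D(1)\,h_t(1).
$$
Thus $h_t(1)$ is summable, and it is $o(R_0(t))$ by Lemma \ref{lem:sub}.1.

Fix a large $u_0$. By Lemma \ref{lem:sub}.1, the terms $u\le u_0$ in \eqref{eq:conv} contribute $(\sum_{u\le u_0}e_u+o(1))R_\rho(t)$. By Lemma \ref{lem:sub}.3, the terms $u_0<u<t-u_0$ contribute at most $C\sum_{u>u_0}q^{L(u)/2}R_\rho(t)$. The remaining terms contribute $O(h_t(1))=o(R_\rho(t))$. Letting $u_0\to\infty$ proves \eqref{eq:conv}.

The geometric sum $U'=U-2$ satisfies, for some $p<1$,
$$
\P(U'>t)=p\,\P(\zeta'>t)+p\sum_{1\le u\le t}\P(\zeta'=u)\,\P(U'>t-u).
$$
By \eqref{eq:cycle} and Lemma \ref{lem:sub}.1, $\P(\zeta'\ge u)\le Ch_u(1)$. Choose $p'\in(p,1)$. The first two estimates of the previous paragraph, with $h_\cdot(1)$ in place of $R_\rho$, give
$$
p\sum_{u<t-u_0}\P(\zeta'=u)\,h_{t-u}(1)\le p'h_t(1)
$$
for a suitable $u_0$ and all large $t$. The other terms add up to $O(h_t(1))$. Hence $K_t=\max_{r\le t}\P(U'>r)/h_r(1)$ satisfies $K_t\le\max(K_{t-1},C+p'K_{t-1})$ for large $t$, and is bounded. By Lemma \ref{lem:sub}.1, $\P(U>t)\le Ch_t(1)$.
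\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}

1. By Lemma \ref{lem:conv} with $e_u=\P(U=u)$,
$$
\P_\rho(T\le t<T+U)\le\P(U>t)+\sum_{u\le t}\P(U=u)\big(R_\rho(t-u)-R_\rho(t)\big)=o(R_\rho(t)).
$$
Proposition \ref{prop:key} then gives the upper bound.

For the lower bound fix $j\ge1$. Splitting at the first absorption gives
$$
\bE_jf(\tY_t)=Q^tf(j)+\sum_{u\le t}\bP_j(\zeta=u)\,R_\rho(t-u).
$$
The left side is asymptotic to $R_\rho(t)$, by \eqref{eq:dual2} and Lemma \ref{lem:sub}.2. Also by \eqref{eq:dual2}, $\bP_j(\zeta=u)\le\bP_j(\tY_{u-1}=1)\le h_{u-1}(1)\le Ch_u(1)$. So \eqref{eq:conv} gives $Q^tf(j)\sim(1-q^j)R_\rho(t)$.

By hypothesis one of the functions $F$ and $q^\bullet$, say $f_0$, is $o(f)$ at infinity. Since $\bP(\tY_t\le n)=o(R_\rho(t))$ for each $n$, we have $Q^tf_0(j)\le\bE f_0(\tY_t)=o(R_\rho(t))$. By \eqref{eq:dual1},
$$
d_\rho(t)\ge2\,|Q^t(F-q^\bullet)(j)|\ge2\,Q^t(f-2f_0)(j)=\big(2(1-q^j)+o(1)\big)R_\rho(t).
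$$
It remains to let $j\to\infty$.

\medskip
2. By reversibility and \eqref{eq:mono}, $\P_0(X_t=n)/\mu_n=\P_n(X_t=0)/\mu_0\le1+G(t)/\mu_0$. Hence $d_0(t)\le2G(t)/\mu_0$. The dual formulas for $G(t)$ and $R_0(t)$ make sense for every $\tau$ and are continuous in $\tau$. The set $O_n$ of those $\tau$ for which $G(t)<R_0(t)/n$ for some $t\ge n$ is therefore open. By Baire's theorem it suffices to show that $O_n$ is dense.

The resonant values $y=(m+y_0)/k^2$, with $m,k\ge1$, are dense in $(0,\infty)$. Since $y_0$ is irrational, each of them has exactly one resonance $m$. Let $\tau$ tend to such a value through non-resonant values. Then $s(m)\to0$, while every other $s(j)$, $j\geq1$, has a positive limit. Fix $x>0$ and take even integers $t\sim x/s(m)$.

Lemma \ref{lem:lower} with $I=\{m\}$ gives $\liminf R_0(t)\ge q^m\e^{-\chi x}$. On the other hand, for $L>m$, $G(t)$ is at most $q^L$ plus the probability that $Y$ spends more than $t$ steps in $\{1,\dots,L\}$. The time spent at the sites other than $m$ has bounded mean. If $Y$ reaches $m$, the time it spends there is geometric with parameter $\chi's(m)$, where $\chi'$ is the probability that it never returns after leaving $m$. This number does not depend on $\tau$. We have $\chi'>\chi$, because escaping to infinity already has probability $\chi$ and the walk can also be absorbed. Letting $L\to\infty$ gives $\limsup G(t)\le\e^{-\chi'x}$.

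Choosing $x$ with $q^{-m}\e^{-(\chi'-\chi)x}<1/n$, we conclude that $\tau\in O_n$ eventually. \qed

\subsection{Proof of Corollary \ref{cor:C}}

In both cases the system is Diophantine and $q^{-n}F(n)\to\infty$, so $d_\rho(t)\sim2\bE f(\tY_t)$. For all $n,n'$,
\begin{equation}\label{eq:sandwich}
f(n')\,h_t(n')\le\bE f(\tY_t)\le f(n)+2h_t(n).
\end{equation}

1. By \eqref{eq:s}, dominated convergence and the identity $\sum_{j\in\Z}(j-x)^{-2}=\pi^2/\sin^2(\pi x)$,
$$
\sum_{n\in I_k}\frac1{s(n)}\sim\frac{4k^2}{\xi^2\sin^2(\pi x_k)} .
$$
Hence $\Theta_m\sim\kappa m^{3/2}$. Also $\|M_m\|\le Cm$. Let $m_t=(t/\kappa)^{2/3}$. Chebyshev's inequality for $A_m$, with $m=(1+\eps/2)m_t$, and \eqref{eq:hA} give $h_t((1+\eps)m_t)\to1$. Next use \eqref{eq:chernoff} with $m=(1-\eps/2)m_t$ and with $z$ a small multiple of $1/m$. Together with \eqref{eq:hA} it gives $h_t((1-\eps)m_t)\le\exp(-c_\eps t^{1/3})$. The claim follows from \eqref{eq:sandwich} and regular variation.

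2. For $0<p<1$ the series $\sum_kk^{-1/p}\delta_k^{-p}$ has a finite integral over $y\in[0,1]$. So, almost surely,
$$
\sum_{k\le K}\delta_k^{-2}\le\Big(\sum_{k\le K}\delta_k^{-p}\Big)^{2/p}\le CK^{2/p^2}.
$$
Letting $p\to1$ in \eqref{eq:block} gives $\Theta_m\le m^{2+o(1)}$. By \eqref{eq:chernoff} and \eqref{eq:hA}, $h_t(t^{1/2-\eps})$ decays faster than any power of $t$. By \eqref{eq:metric} and \eqref{eq:s}, for $n'=t^{1/2+\eps}$ some site $m\le n'$ has $s(m)\le(n')^{-2+o(1)}$. Therefore $h_t(n')\ge(1-s(m))^t\to1$, and \eqref{eq:sandwich} gives the claim.

Finally, if $\tr(\rho N^r)\le E$ then $f(n)\le C(1+E)n^{-r}$. The uniform bounds follow from Theorem \ref{thm:A}.1 and the upper bound in \eqref{eq:sandwich}. Their optimality follows from parts 1 and 2 applied with $F(n)\sim cn^{-r'}$, for $r'>r$ close to $r$. \qed

\end{document}
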